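\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\JJ}{\mathbb J}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\LLC}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Normal form and singular reduction]{Normal form and singular reduction in generalized complex geometry}
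\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a normal form near every orbit of a proper Hamiltonian action on a twisted generalized complex manifold. It contains, besides the usual symplectic data, a holomorphic Poisson structure with a holomorphic moment map. We then carry out reduction with no assumption of freeness or regularity. The reduced space is always Whitney stratified, and it always has a canonical partition into generalized complex manifolds. For compact manifolds this partition is the one by orbit types and is a stratification in the sense of Sjamaar and Lerman, which settles a question left open by Goldberg. In general the latter statement is false, and we determine exactly when it holds stably. The main analytic step is an equivariant version of Bailey's theorem, proved without Nash--Moser iteration.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

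Hamiltonian reduction was extended from symplectic to generalized complex manifolds by S.~Hu \cite{Hu} and, in related forms, in \cite{LT, BCG, SX}. Let a compact group $G$ act on an $H$-twisted generalized complex manifold $(M,\JJ)$ with moment map $\mu$. The main theorem of \cite{Hu} says that if $0$ is a regular value and $G$ acts freely on $\mu^{-1}(0)$, then $Q=\mu^{-1}(0)/G$ has a natural \emph{extended complex structure}, i.e.\ a generalized complex structure on an exact Courant algebroid without preferred splitting.

In symplectic geometry both assumptions can be dropped. By Sjamaar--Lerman \cite{SL}, the reduced space is then stratified by symplectic manifolds, and the proof rests on the normal form of Marle \cite{Marle} and Guillemin--Sternberg \cite{GS}. Goldberg \cite{Goldberg} constructed generalized complex structures on the orbit type pieces of singular quotients, and left open whether these quotients are stratified spaces. We prove the following.

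\medskip\noindent
{\bf Theorem \ref{nf:main}.} {\it Let a Lie group $G$ act properly on $(M,\JJ)$ with moment map $\mu$. Let $p\in M$, $K=G_p$ and $\beta=\mu(p)$. Up to an invariant real $B$-field, a neighbourhood of $G\cdot p$ is isomorphic to a neighbourhood of the zero section in the model
$$G\times_K\big((\mf g_\beta/\mf k)^*\times V\times W\big),\qquad \mu[g,\lambda,v,w]=\Ad_g^*\big(\beta+\lambda+\nu(v)+\Im\Phi(w)\big).$$
Here $V$ is a symplectic representation of $K$ with quadratic moment map $\nu$, and $W$ is a ball in a unitary representation, with an invariant holomorphic Poisson structure vanishing at $0$ and a holomorphic moment map $\Phi$.}

\medskip\noindent
{\bf Theorem \ref{quot:general}.} {\it For every proper Hamiltonian action, $Q$ has a canonical Whitney stratification. It also has a canonical partition into connected manifolds, its \emph{pieces}, each of which carries a natural extended complex structure. If $G$ acts freely on $\mu^{-1}(0)$, the pieces are the components of $Q$ with the structure of \cite{Hu}.}

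\medskip
The two decompositions differ in general, and this cannot be repaired. In \S\ref{quot:exple} we give an effective circle action, whose moment map is a proper submersion, such that $Q$ is not a countable union of even dimensional manifolds. The next theorem identifies the obstruction. We write $\JJ(d\mu_\tau)=X_\tau+\xi_\tau$ for $\tau\in\mf g$.

\medskip\noindent
{\bf Theorem \ref{quot:strat}.} {\it For a proper Hamiltonian action the following are equivalent, and they all hold when $M$ is compact.
\begin{enumerate}
\item[(a)] $d\mu_\tau$ vanishes wherever $X_\tau$ does, for all $\tau\in\mf g$.
\item[(b)] $\Phi=0$ in every local model of $M$.
\item[(c)] In some invariant splitting all $\xi_\tau$ vanish, and hence $H$ is basic.
\item[(d)] For every symplectic Hamiltonian $G$-manifold $N$, e.g.\ a point, the pieces of the reduced space of $M\times N$ are the components of its orbit type sets, and they make it a stratified space in the sense of \cite{SL}.
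\end{enumerate}}

\medskip
The article is organized as follows. In \S\ref{dirac} we consider $B$-transformations by complex $2$-forms. They are much more flexible than real ones, and a Moser argument removes their imaginary part in the end. In \S\ref{hol} we show that near a fixed point of complex type, an invariant generalized complex structure becomes real analytic in a suitable invariant gauge. The holomorphic Poisson structure is then found on a transversal in the complexification of the manifold. The normal form is proved in \S\ref{nf} and applied to reduction in \S\ref{quot}. The appendix states the results we quote on elliptic systems, Euler-like vector fields and stratifications.

We now indicate what is owed to earlier work. For the trivial group, theorem \ref{nf:main} is the local classification of Abouzaid--Boyarchenko \cite{AB} and Bailey \cite{Bailey}. Bailey uses a Nash--Moser scheme and expresses the hope for an easier proof. Section \ref{hol} gives one, by adapting Malgrange's proof \cite{Malgrange} of the Newlander--Nirenberg theorem. Lemma \ref{dirac:split} is the splitting theorem of Bursztyn--Lima--Meinrenken \cite{BLM}, whose proof we repeat in order to keep track of the moment map. A Moser lemma in generalized complex geometry appears in \cite{Stienon}. Normal forms in neighbouring settings are known for free Hamiltonian actions on Poisson manifolds \cite{FM}, and for moment maps of nondegenerate $2$-forms which need not be closed \cite{HW}.

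Condition (a) is essentially the weak nondegeneracy of Nitta \cite{Nitta}. He derived it for compact $M$ from a maximum principle (see also \cite{BL}), and we only reprove this. The generalized complex structures on the individual orbit type sets in (d) go back to \cite{Goldberg}. What is added here is the local structure transverse to these sets, hence the stratification, as well as the necessity of (a) and the reduction theorem in its absence. The passage from an invariant submanifold to its quotient follows the usual recipe \cite{Hu, BCG, Zambon}. We do not discuss uniqueness of the local data, for which see \cite{BG} when the group is trivial.

\medskip\noindent
{\bf A note on the notations:} We write $\TT M=TM\oplus T^*M$, with projection $a$ to $TM$ and pairing $\langle X+\xi,Y+\eta\rangle=\iota_X\eta+\iota_Y\xi$. We use the bracket
$$[X+\xi,Y+\eta]_H=[X,Y]+\LLC_X\eta-\iota_Yd\xi+\iota_Y\iota_XH,$$
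which agrees with the skew-symmetric bracket of \cite{Hu} on isotropic subbundles. Lie groups need not be connected. On any $G$-manifold, $X_\tau$ is the vector field generated by $\tau\in\mf g$. Invariant neighbourhoods are shrunk without further mention, and pull-backs of forms by projections are often left implicit.

\section{Complex Dirac structures}\label{dirac}

\subsection{$B$-fields and pull-backs}
Let $H$ be a closed, possibly complex, $3$-form. An \emph{$H$-twisted Dirac structure} will mean a maximally isotropic subbundle $L\subset\TT_\CC M$ which is involutive for $[,]_H$. For a complex $2$-form $B$ put $e^B(X+\xi)=X+\xi+\iota_XB$. Then $e^BL$ is an $(H-dB)$-twisted Dirac structure.

Let $\Delta=a(L)\cap TM$. On $\Delta_x$ there is the real $2$-form
$$\omega_L(X,Y)=-\Im\xi(Y),\quad\text{where } X+\xi\in L_x.$$
The transformation $e^B$ does not change $\Delta$, and it subtracts $\Im B|_\Delta$ from $\omega_L$. We call $L$ \emph{elliptic} if $a(L)+\overline{a(L)}=T_\CC M$. In this case $\Im a:L\to TM$ is onto, so its kernel $R$ is a smooth real vector bundle, and $\Delta=a(R)$. For real $H$, the bundle $L$ is the $+i$-eigenbundle of a generalized complex structure iff $L\cap\bar L=0$. This is an open condition, and it holds at a point iff $L$ is elliptic and $\omega_L$ is nondegenerate there \cite[\S4.1]{Gualtieri}. The basic examples come from a symplectic form $\omega$ and from a holomorphic Poisson structure $\sigma$:
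$$L_\omega=e^{-i\omega}T_\CC M,\qquad L_\sigma=T^{0,1}\oplus\{\sigma(\alpha)+\alpha:\alpha\in T^{*1,0}\}.$$

For a smooth map $f$ to $M$ we define, point by point, the maximally isotropic spaces
$$f^!L=\{X+f^*\xi: f_*X+\xi\in L\}.$$
This operation is functorial, and $f^!e^BL=e^{f^*B}f^!L$. If $f^!L$ is a smooth subbundle, it is an $f^*H$-twisted Dirac structure. If $L$ is elliptic and $f$ is transverse to $\Delta$, then $f^!L$ is smooth and elliptic and depends continuously on the $1$-jet of $f$. Its real distribution is $f_*^{-1}\Delta$, with the form $f^*\omega_L$. For a submanifold $W$ we denote the pull-backs by $L_W$, $H_W$, etc.

Conversely, let $f$ be the quotient map of a proper action with a single orbit type. An invariant family of maximally isotropic spaces which contains the vectors tangent to the orbits is $f^!$ of a unique family on the quotient. The latter is Dirac if the former is Dirac with basic twisting form.

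Let $\varphi_t$ be the flow of a real time-dependent vector field $Y_t$, and let $B_t$ be complex $2$-forms with $\dot B_t=\varphi_t^*\gamma_t$. For sections $u_t$ of $\TT_\CC M$ we have
\begin{equation}\label{dirac:flow}
\frac{d}{dt}\,e^{B_t}\varphi_t^*u_t=e^{B_t}\varphi_t^*\big(\dot u_t+\LLC_{Y_t}u_t+\iota_{a(u_t)}\gamma_t\big).
\end{equation}
Suppose that $u_t$ runs through local frames of subbundles $L_t$, and that the term in parentheses always lies in $L_t$. Then $e^{B_t}\varphi_t^*L_t$ is independent of $t$, since at each point it has a frame satisfying a linear differential equation within its own span.

\subsection{Hamiltonian action}
Suppose that $G$ acts by generalized symmetries and that the underlying action on $M$ is proper. Isotropic splittings are the sections of an affine bundle, so there is an invariant one. In such a splitting $G$ acts by diffeomorphisms, and the definition of \cite{Hu} reads as follows (cf.\ \cite{LT}).

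\begin{defn}\label{dirac:ham}
An action of $G$ on $M$ preserving $\JJ$ and $H$ is \emph{Hamiltonian}, with equivariant \emph{moment map} $\mu:M\to\mf g^*$, if $\JJ(d\mu_\tau)=X_\tau+\xi_\tau$ with $1$-forms $\xi_\tau$ satisfying $d\xi_\tau=\iota_{X_\tau}H$, for all $\tau\in\mf g$.
\end{defn}

More generally, let $G$ preserve a Dirac structure $L$ and its twisting form $H$. A \emph{moment form} is an equivariant linear family of complex $1$-forms $\zeta_\tau$ such that
\begin{equation}\label{dirac:moment}
X_\tau+\zeta_\tau\in\Gamma(L),\qquad d\zeta_\tau=\iota_{X_\tau}H.
\end{equation}
Definition \ref{dirac:ham} says precisely that there is a moment form with imaginary part $d\mu$, namely $\zeta=\xi+i\,d\mu$. Moment forms pull back under equivariant maps. If $B$ is invariant, then $\zeta_\tau+\iota_{X_\tau}B$ is a moment form for $e^BL$. Since $L$ is isotropic, $\zeta_\tau(X_{\tau'})$ is skew-symmetric in $\tau,\tau'$.

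\subsection{Transversals}
\begin{lemma}[cf.\ {\cite[Theorem 5.1]{BLM}}]\label{dirac:split}
Let a compact group $K$ act on $\Sigma$, fixing $p$ and preserving an elliptic Dirac structure $L$ and its twisting form $H$. Let $W$ be an invariant submanifold through $p$ with $T_p\Sigma=\Delta_p\oplus T_pW$. Near $p$ we can identify $\Sigma$ equivariantly with $\Delta_p\times W$, by a map which is the identity on $W$ and on $T_p\Sigma$, so that
$$L=e^\Theta r^!L_W,\qquad d\Theta=r^*H_W-H.$$
Here $r$ is the projection to $W$ and $\Theta$ is an invariant complex $2$-form. For any moment form $\zeta$ and $\kappa\in\mf k$ we have $\iota_{X_\kappa}\Theta=\zeta_\kappa-r^*\zeta_{W,\kappa}$.
\end{lemma}
{\it Proof:}
Let $y_1,\dots,y_c$ be local defining functions of $W$. Choose sections $s_j$ of $R$ near $p$ with $a(s_j)y_k=\delta_{jk}$, and let $s=E+\alpha$ be the average of $\sum y_js_j$ over $K$. It is an invariant section of $L$ vanishing along $W$. Its vector part $E$ is real and Euler-like along $W$. By theorem \ref{app:euler}, $E$ is the Euler field of an equivariant tubular neighbourhood. Let $r$ be its projection and $m_t$ the fibrewise multiplication by $t$, and put
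$$\Theta_t=\int_t^1 m_u^*(d\alpha-\iota_EH)\,\frac{du}{u},\qquad\Theta=\Theta_0.$$
The integrand is smooth at $u=0$, because $m_0^*(d\alpha-\iota_EH)=0$. For $s'\in\Gamma(L)$ and $t>0$, formula \eqref{dirac:flow} gives
$$\frac d{dt}e^{\Theta_t}m_t^*s'=\frac1t\,e^{\Theta_t}m_t^*[s,s']_H.$$
Hence $e^{\Theta_t}m_t^!L=L$. As $m_0$ is transverse to $\Delta$, we may let $t\to0$ and obtain $L=e^\Theta r^!L_W$. The formula for $d\Theta$ follows from $d(d\alpha-\iota_EH)=-\LLC_EH$.

For a moment form, isotropy of $L$ gives $\iota_{X_\kappa}\alpha=-\iota_E\zeta_\kappa$. Since $\alpha$ is invariant,
$$\iota_{X_\kappa}(d\alpha-\iota_EH)=-d\iota_{X_\kappa}\alpha+\iota_Ed\zeta_\kappa=\LLC_E\zeta_\kappa,$$
and this integrates to the formula for $\iota_{X_\kappa}\Theta$.

Finally, $L=e^\Theta r^!L_W$ shows that $\ker dr_p\subset\Delta_p$, with equality by dimension. An equivariant trivialization of the normal bundle of $W$ near $p$ now gives the required identification.
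\qed

\subsection{Imaginary $B$-fields}
\begin{lemma}\label{dirac:moser}
Let $G$ act properly, preserving an untwisted generalized complex structure $L^0$. Let $O$ be an orbit and $b$ an invariant real $1$-form which vanishes at the points of $O$, such that $db$ restricts to zero on $\Delta_x$ for $x\in O$. Then near $O$ there are an equivariant diffeomorphism $\varphi$ fixing $O$ and a closed invariant real $2$-form $B$ with
$$\varphi^*(e^{i\,db}L^0)=e^BL^0.$$
If the action has a moment map $\mu^0$ for $L^0$, then $\varphi^*(\mu^0_\tau-\iota_{X_\tau}b)=\mu^0_\tau$.
\end{lemma}
{\it Proof:}
Along $O$ the structures $L^t=e^{it\,db}L^0$, $0\le t\le1$, have the same form $\omega_L$. So they define generalized complex structures $\JJ_t$ on a common invariant neighbourhood of $O$. Consider
$$s_t=-\JJ_tb-ib=Y_t+\eta_t-ib\in\Gamma(L^t),$$
where $Y_t$ and $\eta_t$ are real and invariant. Since $Y_t$ vanishes on $O$, its flow $\varphi_t$ exists up to time $1$ near $O$. Let $B_t=\int_0^t\varphi_u^*d\eta_u\,du$. For $s'\in\Gamma(L^0)$ and $s'_t=e^{it\,db}s'$, formula \eqref{dirac:flow} gives
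$$\frac d{dt}e^{-B_t}\varphi_t^*s'_t=e^{-B_t}\varphi_t^*[s_t,s'_t]_0.$$
Thus $e^{-B_t}\varphi_t^*L^t=L^0$, and we take $\varphi=\varphi_1$ and $B=B_1$.

Put $\mu^t_\tau=\mu^0_\tau-t\iota_{X_\tau}b$. Then $X_\tau+\xi_\tau+i\,d\mu^t_\tau\in\Gamma(L^t)$. The imaginary part of its pairing with $s_t$ is $Y_t\mu^t_\tau-\iota_{X_\tau}b$, which therefore vanishes. This says that $\varphi_t^*\mu^t_\tau$ is constant in $t$.
\qed

\section{Invariant holomorphic coordinates}\label{hol}

In \S\ref{hol:an} and \S\ref{hol:cx}, a compact group $K$ acts on a manifold, preserving a generalized complex structure $L$ and its twisting form $H$, and $p$ is a fixed point with $\Delta_p=0$. The action need not be Hamiltonian.

\subsection{Analyticity}\label{hol:an}
\begin{prop}\label{hol:analytic}
Near $p$ there are an invariant real $2$-form $B$ with $dB=H$, and a chart centered at $p$ in which $K$ acts linearly, such that $e^BL$ is real analytic.
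\end{prop}
{\it Proof:}
We linearize the action near $p$ and remove $H$ by an invariant primitive. Since $\Delta_p=0$, the space $a(L_p)$ is $T^{0,1}$ for an invariant complex structure on the tangent space. So we may assume that $p=0\in\CC^n$ and that $K$ acts unitarily. The space $L_0$ is the transform of
$$A=T^{0,1}\oplus T^{*1,0}$$
by a unique, hence invariant, constant $(0,2)$-form. Transforming back by twice its real part, we arrange $L_0=A$.

The pairing identifies $\bar A$ with $A^*$. Near $0$, $L$ is the graph of an invariant function $\epsilon$ with values in $\wedge^2A^*$, and $\epsilon(0)=0$. On $\wedge^\bullet A^*$-valued functions we have the equivariant operators
$$\dbar=\sum_jd\bar z_j\wedge\frac{\partial}{\partial\bar z_j},\qquad
\dbar^*=-\sum_j\iota_{\partial/\partial\bar z_j}\frac{\partial}{\partial z_j},\qquad
\Box=\dbar\dbar^*+\dbar^*\dbar=-\sum_j\frac{\partial^2}{\partial z_j\partial\bar z_j}.$$
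The graph of $\epsilon$ is involutive iff the Maurer--Cartan equation holds \cite[\S5.1]{Gualtieri}. We only need its shape,
\begin{equation}\label{hol:mc}
\dbar\epsilon+\mc B(\epsilon,D\epsilon)=0,
\end{equation}
where $D\epsilon$ is the derivative and $\mc B$ is bilinear with constant coefficients.

\smallskip
\emph{The gauge equation.} We identify a real section $u=v+\eta$ of $\TT\CC^n$ with the $A^*$-valued function $\langle u,\cdot\rangle|_A$. This identification is a real linear isomorphism. Put $F=\mathrm{id}+v$. When $\epsilon$ and $Du$ are small, $F_*e^{d\eta}L$ is locally the graph of some $\epsilon'$, and
$$\epsilon'(F(x))=\mc E\big(\epsilon(x),Du(x)\big).$$
Here $\mc E$ is a smooth equivariant function of finitely many variables, with $\mc E(\epsilon,0)=\epsilon$. To first order in $Du$, the map $F_*e^{d\eta}$ adds to $s=X+\alpha\in A$ the element $Dv(X)-(Dv)^*\alpha+\iota_Xd\eta$. The pairing of this element with $s'\in A$ is
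$$a(s)\langle u,s'\rangle-a(s')\langle u,s\rangle=(\dbar u)(s,s').$$
Hence $\mc E(0,Du)=\dbar u+O(|Du|^2)$. We look for $u$ such that
\begin{equation}\label{hol:gauge}
\dbar^*\epsilon'+\dbar\big((\dbar^*u)\circ F^{-1}\big)=0.
\end{equation}
After composition with $F$, the chain rule turns this into an equation
$$\mc P(\epsilon,u):=P_2(\epsilon,Du)\,D^2u+P_1(\epsilon,Du)\,D\epsilon=0,$$
whose coefficients $P_1,P_2$ are smooth near $(0,0)$. All terms are evaluated at the same point $x$, so no composition with $F$ remains. The linearization of $\mc P$ in $u$ at $(\epsilon,u)=(0,0)$ is $\dbar^*\dbar u+\dbar\dbar^*u=\Box u$.

\smallskip
\emph{Solving it.} Fix $0<\gamma<1$ and use H\"older spaces on the closed unit ball. Near the origin, $\mc P$ is a smooth equivariant map $C^{1,\gamma}\times C^{2,\gamma}_0\to C^{0,\gamma}$, where the subscript means zero boundary values. We apply theorem \ref{app:elliptic}(1) and the implicit function theorem to the subspaces of invariant elements. The functions $\epsilon_\rho(x)=\epsilon(\rho x)$ tend to $0$ in $C^{1,\gamma}$ as $\rho\to0$. So for small $\rho$ there is an invariant solution $u_\rho$ of $\mc P(\epsilon_\rho,u_\rho)=0$, and $u_\rho\to0$ in $C^{2,\gamma}$.

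By the form of $\mc P$, the section $u(x)=\rho\,u_\rho(x/\rho)$ solves $\mc P(\epsilon,u)=0$ on the ball of radius $\rho$. On this ball $\epsilon$ and $Du$ are as small as we please. The equation is then elliptic at $u$, so $u$ is smooth in the interior by theorem \ref{app:elliptic}(2). Also $F$ is a diffeomorphism near $0$.

\smallskip
\emph{Regularity.} The structure $F_*e^{d\eta}L$ is involutive, so $\epsilon'$ satisfies \eqref{hol:mc}. Applying $\dbar$ to \eqref{hol:gauge} gives $\dbar\dbar^*\epsilon'=0$. Together these yield
$$\Box\epsilon'+\dbar^*\mc B(\epsilon',D\epsilon')=0.$$
This is a determined second order system, polynomial in $\epsilon'$ and its derivatives. It is elliptic at $\epsilon'$, because $\epsilon'$ is uniformly small. By theorem \ref{app:elliptic}(2), $\epsilon'$ is real analytic. The point $F(0)$ is fixed by $K$, so $F-F(0)$ is the required chart.
\qed

\subsection{Complexification}\label{hol:cx}
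\begin{defn}
A \emph{Poisson ball} for $K$ is a ball $W$ about $0$ in a unitary representation of $K$, with an invariant holomorphic Poisson structure $\sigma$ such that $\sigma(0)=0$. A \emph{holomorphic moment map} is an equivariant holomorphic map $\Phi:W\to\mf k^*\otimes\CC$ with $\Phi(0)=0$ and $\sigma(d\Phi_\kappa)=X_\kappa^{1,0}$ for all $\kappa\in\mf k$.
\end{defn}
The last condition says that $d\Phi$ is a moment form for $L_\sigma$.

\begin{prop}\label{hol:poisson}
A neighbourhood of $p$ can be identified equivariantly with a Poisson ball $(W,\sigma)$, with $p=0$, so that $L=e^\Theta L_\sigma$ for an invariant complex $2$-form $\Theta$ with $d\Theta=-H$. If $\zeta$ is a moment form for $L$, then $\iota_{X_\kappa}\Theta=\zeta_\kappa-d\Phi_\kappa$ for a holomorphic moment map $\Phi$.
\end{prop}
{\it Proof:}
By proposition \ref{hol:analytic} we may assume that $L$ is untwisted and real analytic near $p=0\in\RR^{2n}$, with $K$ acting linearly. Then $L$ extends to a holomorphic subbundle $\Lambda\subset T^{1,0}\oplus T^{*1,0}$ near $0\in\CC^{2n}$. By analytic continuation, $\Lambda$ is invariant, isotropic and involutive. Thus
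$$\widetilde L=T^{0,1}\oplus\Lambda$$
is an invariant Dirac structure near $0$ on the real manifold $\CC^{2n}$. It is elliptic, as it contains $T^{0,1}$. For the inclusion $j:\RR^{2n}\to\CC^{2n}$ we have $j^!\widetilde L=L$.

Let $U=a(L_0)\subset\CC^{2n}$, so that $\CC^{2n}=U\oplus\bar U$ and $U\cap\RR^{2n}=0$. The real distribution of $\widetilde L$ at $0$ is $U$. Let $W$ be a small invariant ball in $\bar U$. Then $\widetilde L_W=T^{0,1}W\oplus\Lambda_W$, where $\Lambda_W$ is holomorphic and involutive, with fibre $T_0^{*1,0}W$ at $0$. So $\Lambda_W$ is the graph of an invariant holomorphic Poisson structure $\sigma$ with $\sigma(0)=0$, i.e.\ $\widetilde L_W=L_\sigma$.

Lemma \ref{dirac:split} gives $\widetilde L=e^{\widetilde\Theta}r^!L_\sigma$, with $\widetilde\Theta$ closed and $\ker dr_0=U$. Therefore $r\circ j$ is an equivariant diffeomorphism near $0$, and
$$L=e^{j^*\widetilde\Theta}(r\circ j)^!L_\sigma.$$
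This proves the first statement.

For the second, $\zeta_\kappa-\iota_{X_\kappa}\Theta$ is a moment form for the untwisted structure $L_\sigma$. By \eqref{dirac:moment} it is closed and of type $(1,0)$. Its primitive $\Phi_\kappa$ vanishing at $0$ has all the required properties.
\qed

\subsection{Equivariant local classification}
The following extends \cite{AB, Bailey} to all compact groups of symmetries.

\begin{corollary}\label{hol:bailey}
Let a compact group $K$ preserve a generalized complex structure $L$ and its twisting form $H$, and let $p$ be any fixed point. Near $p$, up to an equivariant diffeomorphism and an invariant real $B$-field, $L$ is the product of a symplectic representation and a Poisson ball.
\end{corollary}
{\it Proof:}
Let $V=\Delta_p$, with the form $\omega_V=\omega_L$. Lemma \ref{dirac:split} and proposition \ref{hol:poisson} give $L=e^\Theta\pr_W^!L_\sigma$ near $0\in V\times W$, with $d\Theta=-H$. Write $\Theta=B+iC-i\omega_V$ with $B,C$ real. Then $C$ is closed and restricts to zero on $\Delta_p$. So $C=db$ with $b$ invariant and $b_p=0$, and lemma \ref{dirac:moser} applies to $L^0=e^{-i\omega_V}\pr_W^!L_\sigma$.
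\qed

\section{Normal form of Hamiltonian action}\label{nf}

\subsection{The local model}\label{nf:model}
The data for the model are:
\begin{enumerate}
\item a point $\beta\in\mf g^*$, a compact subgroup $K\subset G_\beta$, and a $K$-invariant decomposition $\mf g=\mf k\oplus\mf m\oplus\mf n$ with $\mf g_\beta=\mf k\oplus\mf m$;
\item a symplectic representation $(V,\omega_V)$ of $K$, with $\nu_\kappa(v)=\frac12\omega_V(v,\kappa v)$, so that $d\nu_\kappa=-\iota_{X_\kappa}\omega_V$;
\item a Poisson ball $(W,\sigma)$ for $K$, with a holomorphic moment map $\Phi$.
\end{enumerate}
We regard $\mf k^*$ and $\mf m^*$ as subspaces of $\mf g^*$. Let $\Sigma=\mf m^*\times V\times W$ and $P=G\times\Sigma$. The group $G$ acts on $P$ by left multiplication. The group $K$ acts by $k(g,x)=(gk^{-1},kx)$, and we write $Z_\kappa$ for the generators of this action. Let $q:P\to Y=G\times_K\Sigma$ be the quotient map, and let $\theta$ be the left invariant Maurer--Cartan form of $G$. Put
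$$\Psi(\lambda,v,w)=i\big(\beta+\lambda+\nu(v)\big)+\Phi(w)\in\mf g^*\otimes\CC,\qquad
\Omega^0=-d\langle\Psi,\theta\rangle-i\omega_V.$$
The form $\langle\Psi,\theta\rangle$ is $G\times K$-invariant, and the function $\Ad^*_g\Psi$ descends to $Y$. Let $\zeta^0=d(\Ad_g^*\Psi)$ and $\mu^0=\Im\Ad_g^*\Psi$. From $\theta(X_\tau)=\Ad_{g^{-1}}\tau$ and $\theta(Z_\kappa)=-\kappa$ we get
\begin{equation}\label{nf:omega0}
d\Omega^0=0,\qquad\iota_{X_\tau}\Omega^0=q^*\zeta^0_\tau,\qquad\iota_{Z_\kappa}\Omega^0=-d\Psi_\kappa+i\,d\nu_\kappa=-d\Phi_\kappa.
\end{equation}

\begin{lemma}\label{nf:modellemma}
There is a unique untwisted Dirac structure $L^0$ on $Y$ such that $q^!L^0=e^{\Omega^0}\pr_W^!L_\sigma$. It is generalized complex near the zero section, and there the $G$-action is Hamiltonian with moment map $\mu^0$.
\end{lemma}
{\it Proof:}
The bundle $\pr_W^!L_\sigma$ contains $Z_\kappa+d\Phi_\kappa$ and $X_\tau$. By \eqref{nf:omega0}, its transform contains $Z_\kappa$ and $X_\tau+q^*\zeta^0_\tau$. So it descends to an elliptic Dirac structure $L^0$ with moment form $\zeta^0$. At $[e,0]$ we have $\Delta=(\mf m\oplus\mf n)\oplus\mf m^*\oplus V$, and $\omega_{L^0}$ is the restriction of $-\Im\Omega^0$:
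\begin{equation}\label{nf:witt}
\omega_{L^0}\big((\tau,\lambda,v),(\tau',\lambda',v')\big)=\lambda(\tau')-\lambda'(\tau)-\beta([\tau,\tau'])+\omega_V(v,v').
\end{equation}
This form is nondegenerate.
\qed

\subsection{The normal form}
\begin{theorem}\label{nf:main}
Consider a proper Hamiltonian action of $G$ on an $H$-twisted generalized complex manifold $(M,L)$, with moment map $\mu$, and let $p\in M$. There are data as in \S\ref{nf:model} with $K=G_p$ and $\beta=\mu(p)$, an equivariant diffeomorphism $\varphi$ from a neighbourhood of the zero section of $Y$ onto a neighbourhood of $G\cdot p$, and an invariant real $2$-form $B$, such that
$$\varphi[e,0]=p,\qquad\varphi^*L=e^BL^0,\qquad\varphi^*H=-dB,\qquad\varphi^*\mu=\mu^0.$$
\end{theorem}
{\it Proof:}
Let $O=G\cdot p$ and $\zeta=\xi+i\,d\mu$. Choose a decomposition of $\mf g$ as in \S\ref{nf:model}.

\smallskip
\emph{Step 1: the tangent space.} By \eqref{dirac:moment}, $T_pO\cong\mf m\oplus\mf n$ lies in $\Delta_p$, and $\iota_{X_\tau}\omega_L=-d\mu_\tau$ on $\Delta_p$. Equivariance of $\mu$ gives $\omega_L(X_\tau,X_{\tau'})=-\beta([\tau,\tau'])$. Hence $\mf n$ is a symplectic subspace of $\Delta_p$, and $\mf m$ is an isotropic subspace of its symplectic orthogonal. In this orthogonal we choose a $K$-invariant isotropic subspace dual to $\mf m$, and we identify it with $\mf m^*$ by means of $\omega_L$. Let $V$ be the symplectic orthogonal of $\mf m\oplus\mf n\oplus\mf m^*$. Then $\Delta_p=\mf m\oplus\mf n\oplus\mf m^*\oplus V$, and $\omega_L$ is given by \eqref{nf:witt}.

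\smallskip
\emph{Step 2: the slice.} Choose a $K$-invariant complement $U$ of $\Delta_p$ in $T_pM$. Choose a slice $\Sigma$ at $p$ with tangent space $\mf m^*\oplus V\oplus U$, and a $K$-invariant submanifold $W\subset\Sigma$ with $T_pW=U$. Both are transverse to $\Delta$ near $p$. So $L_\Sigma$ is elliptic, with real distribution $\mf m^*\oplus V$ at $p$. Likewise $L_W$ is elliptic with real distribution $0$ at $p$, hence generalized complex near $p$.

We apply lemma \ref{dirac:split} to $W\subset\Sigma$ and proposition \ref{hol:poisson} to $W$, and add the two resulting $2$-forms. This makes $W$ a Poisson ball with a holomorphic moment map $\Phi$, identifies $\Sigma$ with a neighbourhood of $0$ in $\mf m^*\times V\times W$, and gives a $K$-invariant form $\Theta$ with
\begin{equation}\label{nf:slice}
L_\Sigma=e^\Theta\pr_W^!L_\sigma,\qquad d\Theta=-H_\Sigma,\qquad\iota_{X_\kappa}\Theta=\zeta_{\Sigma,\kappa}-d\Phi_\kappa.
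\end{equation}
By the slice theorem we identify a neighbourhood of $O$ with $G\times_K\Sigma\subset Y$. By step 1, $L$ and $L^0$ have the same space $\Delta_p$ and the same form on it.

\smallskip
\emph{Step 3: the tube.} On $P=G\times\Sigma$ let $\Gamma$ be the $2$-form which satisfies $\iota_{X_\tau}\Gamma=q^*\zeta_\tau$ for all $\tau$ and pulls back to zero on each $\{g\}\times\Sigma$. It exists because $\zeta_\tau(X_{\tau'})$ is skew-symmetric, and it is $G\times K$-invariant by uniqueness. (It is a complex version of the form used for the induced splitting in \cite{Hu, LT}.)

The invariant structure $e^{-\Gamma}q^!L$ contains all $X_\tau$, and the invariant form $q^*H+d\Gamma$ is annihilated by all $\iota_{X_\tau}$. So both are pulled back from $\Sigma$. Restricting to $\{e\}\times\Sigma$ we find
$$q^!L=e^\Gamma\pr_\Sigma^!L_\Sigma,\qquad d\Gamma=H_\Sigma-q^*H.$$
We also have $\iota_{Z_\kappa}\Gamma=-\pr_\Sigma^*\zeta_{\Sigma,\kappa}$. Indeed, both sides vanish on $X_\tau$, since $q_*Z_\kappa=0$. They agree on vectors tangent to $\{e\}\times\Sigma$, since there the $G$-component of $Z_\kappa$ is $-\kappa$. As both sides are $G$-invariant, they agree everywhere. By \eqref{nf:slice}, the form $\Omega=\Gamma+\Theta$ satisfies
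$$q^!L=e^\Omega\pr_W^!L_\sigma,\qquad d\Omega=-q^*H,\qquad\iota_{X_\tau}\Omega=q^*\zeta_\tau,\qquad\iota_{Z_\kappa}\Omega=-d\Phi_\kappa.$$
Comparing with \eqref{nf:omega0}, we see that $\Omega-\Omega^0$ is $K$-basic. Write it as $q^*(B'+iC)$, with $B'$ and $C$ real and $G$-invariant. Then
$$L=e^{B'+iC}L^0,\qquad dB'=-H,\qquad dC=0,\qquad\iota_{X_\tau}C=d(\mu_\tau-\mu^0_\tau).$$

\smallskip
\emph{Step 4: removing $C$.} By step 2, $C$ restricts to zero on $\Delta_p$, hence on $\Delta_x$ for all $x\in O$. In particular it pulls back to zero on $O$. The radial homotopy of the tube gives $C=db$, where $b$ is invariant and vanishes at the points of $O$. The functions $\mu_\tau$ and $\mu^0_\tau-\iota_{X_\tau}b$ have the same differential and agree on $O$, so they are equal. Lemma \ref{dirac:moser} now provides $\varphi$ and a closed form $B''$, and the theorem holds with $B=\varphi^*B'+B''$.
\qed

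\medskip
Since $\xi$ is determined by $L$ and $\mu$, we also have
\begin{equation}\label{nf:xi}
\varphi^*\xi_\tau=d(\Ad_g^*\Re\Phi)_\tau+\iota_{X_\tau}B.
\end{equation}

\section{Singular reduction}\label{quot}

\subsection{General construction}\label{quot:constr}
Fix a proper Hamiltonian action. Let $M_0=\mu^{-1}(0)$, and let $\pi:M_0\to Q$ be the quotient map. Let $M_{(K)}$ be the set of points with stabilizer conjugate to $K$. The \emph{orbit type set} $Q_{(K)}=\pi(M_0\cap M_{(K)})$ is a subset of the manifold $M_{(K)}/G$, whose components may have different dimensions.

In the model at $p\in M_0$ we have $\beta=0$ and $\mf n=0$. So near $\pi(p)$,
\begin{equation}\label{quot:local}
Q\cong\{(v,w)\in V\times W:\nu(v)+\Im\Phi(w)=0\}/K.
\end{equation}
In the same chart $M_{(K)}/G=(\mf m^*)^K\times V^K\times W^K$, and $Q_{(K)}$ is the subset where $\lambda=0$ and $\Im\Phi(w)=0$. Here and below, subsets of the model are understood to be intersected with the domain of $\varphi$. The set $Q_{(K)}$ need not be a manifold, and it can have odd dimension. We cut it down using the real part of $\Phi$, which has an intrinsic meaning on the fixed point set.

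Let $x\in M_0$ have stabilizer $K$. For $\kappa\in\mf k$ the field $X_\kappa$ vanishes on $M^K$. So the pull-back of $\xi_\kappa$ to $M^K$ is closed, and it does not depend on the invariant splitting. Let $h$ be a $\mf k^*$-valued primitive of these forms near $x$. We define $\mc C_{\pi(x)}$ to be the germ at $\pi(x)$ of
$$\pi\{y\in M_0\cap M^K\text{ near }x: h(y)=h(x)\}\subset Q_{(K)}.$$
By equivariance it depends only on $\pi(x)$. In the model at $p$, the points of $M^K$ are the $[g,\lambda,v,w]$ with $g$ normalizing $K$ and $(\lambda,v,w)$ fixed by $K$. By \eqref{nf:xi} we may take $h_\kappa=\Re\Phi_{\Ad_{g^{-1}}\kappa}(w)$. Consider the complex analytic set
$$\mc A=\{w\in W^K:\Phi(w)=0\}.$$
It follows that at \emph{every} point $z$ of $V^K\times\mc A$, the germ $\mc C_z$ is the germ of $V^K\times\mc A$.

Put $Q^0=Q$. Let $Q^{l+1}$ be the set of $z\in Q^l$ at which $\mc C_z\cap Q^l$ is not the germ of a smooth submanifold of the manifold $M_{(K)}/G$ containing $z$. Similarly put $\mc A_0=\mc A$, and let $\mc A_{l+1}$ be the singular locus of the reduced analytic set $\mc A_l$. This sequence ends with the empty set. If an analytic set is a smooth real submanifold near a point, then it is a complex submanifold there, because its tangent spaces are complex on a dense subset. By induction,
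$$Q^l\cap(V^K\times\mc A)=V^K\times\mc A_l.$$

A \emph{plaque} is an open subset of one of the manifolds $V^K\times(\mc A_l\setminus\mc A_{l+1})$, in some model. The plaques cover $Q$. The germ of a plaque at a point $z\in Q^l\setminus Q^{l+1}$ is $\mc C_z\cap Q^l$, which is intrinsic. Hence two plaques meet in an open subset of each, and on it they have the same smooth structure. So the plaques form a basis of a finer topology on $Q$.

\begin{defn}
The \emph{pieces} of $Q$ are its connected components in this topology.
\end{defn}
A piece is a connected manifold, injectively immersed in some $M_{(K)}/G$. It inherits a Riemannian metric, so it is second countable.

\begin{theorem}\label{quot:general}
For every proper Hamiltonian action on a twisted generalized complex manifold, the following hold.
\begin{enumerate}
\item $Q$ has a canonical Whitney stratification.
\item Each piece of $Q$ carries a natural extended complex structure.
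\item If $G$ acts freely on $M_0$, the pieces are the components of $Q$, and the structure is that of \cite{Hu}.
\end{enumerate}
\end{theorem}
{\it Proof:}
(1) Call a function on $Q$ smooth if it is locally induced by invariant smooth functions on $M$. The equation in \eqref{quot:local} is real analytic. So generators of the $K$-invariant polynomials map a neighbourhood of $\pi(p)$ homeomorphically onto a locally closed subanalytic set in some $\RR^d$. By theorem \ref{app:sub}(1), the smooth functions correspond to restrictions of smooth functions on $\RR^d$.

Thus the transition map between two such embeddings, and its inverse, extend locally to smooth maps $f:\RR^d\to\RR^{d'}$ and $f':\RR^{d'}\to\RR^d$. The local diffeomorphism
$$(x,y)\mapsto\big(x-f'(y+f(x)),\,y+f(x)\big)$$
of $\RR^d\times\RR^{d'}$ carries one embedding to the other. Hence the notion of smooth submanifold and Whitney's condition (b) do not depend on the embedding. The stratifications of theorem \ref{app:sub}(2) are defined by these local conditions alone, so they glue.

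(2) Let $S$ be a piece and $\widehat S$ the pull-back to $S$ of the bundle $M_{(K)}\to M_{(K)}/G$. It comes with an equivariant immersion $j:\widehat S\to M$ and a projection $\pi:\widehat S\to S$. We claim that there is an invariant real $2$-form $b$ on $\widehat S$ with
\begin{equation}\label{quot:b}
\iota_{X_\tau}b=j^*\xi_\tau\quad\text{for all }\tau\in\mf g.
\end{equation}
Over a plaque $\Phi$ vanishes, so by \eqref{nf:xi} the pull-back of $B$ is such a form. A partition of unity on $S$ proves the claim.

By \eqref{quot:b}, the closed form $j^*H+db$ is basic, say equal to $\pi^*H^S$. Since $j^*d\mu=0$, the invariant family $e^{-b}j^!L$ contains all $X_\tau$. So it is $\pi^!L^S$ for a unique family $L^S$ of maximally isotropic subspaces of $\TT_\CC S$. Another choice of $b$ differs by a basic form $\pi^*c$, and gives $(e^{-c}L^S,H^S+dc)$. This is only a change of splitting. A change of the invariant splitting on $M$ is absorbed in $b$. It remains to show that $L^S$ is an $H^S$-twisted generalized complex structure.

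This is a local question. We work over a plaque $V^K\times\mc A'$, where $\mc A'=\mc A_l\setminus\mc A_{l+1}$, and take for $b$ the pull-back of $B$. Then $H^S=0$ and $\pi^!L^S=j^!L^0$. On $G\times\{0\}\times V^K\times\mc A'\subset P$ the function $\Psi$ vanishes, so $\Omega^0$ pulls back to $-i\omega_V$. Therefore $L^S$ is the product of the symplectic structure on $V^K$ and the pull-back of $L_\sigma$ to $\mc A'$.

At a point of $W^K$ the invariant bivector $\sigma$ is the sum of a bivector $\sigma^K$ tangent to $W^K$ and a bivector in the invariant complement. It follows that $L_\sigma$ pulls back to $L_{\sigma^K}$ on $W^K$, and in particular $\sigma^K$ is Poisson. Since $\sigma(d\Phi_\kappa)=X_\kappa^{1,0}$ vanishes on $W^K$, the functions $\Phi_\kappa|_{W^K}$ are Casimirs of $\sigma^K$. So the local holomorphic Hamiltonian flows of $\sigma^K$ preserve $\mc A$, and with it each $\mc A_l$. Thus $\sigma^K$ is tangent to $\mc A'$ and restricts to a holomorphic Poisson structure $\sigma'$ on it. The pull-back in question is $L_{\sigma'}$, which is generalized complex.

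(3) If $K$ is trivial then $\mc A=W$, so the plaques are open in $Q$. The reduced Courant algebroid of \cite{Hu} is the quotient by $G$ of the bundle $\Ann(d\mu,\JJ d\mu)/(d\mu,\JJ d\mu)$ over $M_0$. Restriction of covectors to $M_0$, followed by $e^{-b}$, identifies this bundle with $\pi^*\TT Q$, and the bracket with the one twisted by $H^S$. The reduced $+i$-eigenbundle is the image of $L\cap\Ann(d\mu,\JJ d\mu)_\CC$. This intersection equals $L\cap\Ann(d\mu)_\CC$, because $\JJ d\mu+i\,d\mu\in L$. Its image is therefore $e^{-b}j^!L$.
\qed

\begin{remark}
The passage from $Q_{(K)}$ to the germs $\mc C_z$ is forced by the construction of the reduced Courant algebroid. Let $\widehat S\subset M_0\cap M_{(K)}$ be any invariant submanifold on which \eqref{quot:b} has a solution. Then $h$ is locally constant on $\widehat S\cap M^K$. So the germ of $\widehat S/G$ at each of its points $z$ lies in $\mc C_z$.
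\end{remark}

\subsection{Stratification by orbit types}
\begin{theorem}\label{quot:strat}
For a proper Hamiltonian action of $G$ on a twisted generalized complex manifold $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] If $X_\tau(x)=0$ then $d\mu_\tau(x)=0$.
\item[(b)] $\Phi=0$ in every local model of $M$.
\item[(c)] In some invariant splitting, $\xi_\tau=0$ for all $\tau$, and hence $H$ is basic.
\item[(d)] For every symplectic Hamiltonian $G$-manifold $N$, the pieces of the reduced space of $M\times N$ are the components of its orbit type sets, and they make it a stratified space in the sense of \cite{SL}.
\end{enumerate}
These conditions hold if $M$ is compact.
\end{theorem}
{\it Proof:}
(a)$\Rightarrow$(b). For $\kappa\in\mf k$ we have $\mu^0_\kappa[e,0,0,w]=\beta(\kappa)+\Im\Phi_\kappa(w)$. Condition (a) at $p$ gives $d\Phi_\kappa(0)=0$. As $\sigma(0)=0$ too, the field $X^{1,0}_\kappa=\sigma(d\Phi_\kappa)$ on $W$ vanishes to second order at $0$. It is linear, so it is zero. Now (a) applies at $[e,0,0,w]$ for all small $w$, and gives $d\Phi_\kappa=0$. Thus $\Phi=0$.

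(b)$\Rightarrow$(c). By \eqref{nf:xi}, near each orbit there is an invariant real form $B$ with $\xi_\tau=\iota_{X_\tau}B$. An invariant partition of unity gives such a form on all of $M$, and we transform by $e^{-B}$.

(c)$\Rightarrow$(a). In such a splitting $d\mu_\tau=-\JJ X_\tau$.

(a)$\Rightarrow$(d). The diagonal action on $M\times N$ is proper and satisfies (a), so it is enough to treat $M$ itself. By (b), $\mc A=W^K$ in every model. So the plaques are open in the orbit type sets, and the pieces are the components of these sets.

Let $\CC^n$ be the unitary representation containing $W$. Since $\Phi=0$, the Lie algebra $\mf k$ acts trivially on it. So the quadratic moment map of the symplectic representation $V\oplus\CC^n$ is $(v,w)\mapsto\nu(v)$. Now \eqref{quot:local} identifies a neighbourhood of $\pi(p)$ with a neighbourhood of the vertex in the symplectic quotient of $V\oplus\CC^n$ by $K$.

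Under this identification the orbit type sets for $G$ and for $K$ have the same germ at every point. Indeed, near a point of the slice with stabilizer $K'$ all stabilizers are $K$-conjugate to subgroups of $K'$, and a closed subgroup of $K'$ isomorphic to $K'$ is $K'$ itself. Local finiteness and the local cone structure therefore follow from theorem \ref{app:SL}. By the cone structure, the points of one piece which lie in the closure of another form an open and closed subset of the former. This gives the frontier condition.

(d)$\Rightarrow$(a). Suppose (a) fails at $x$. The Lie algebra of the compact group $G_x$ is spanned by generators of circles. So there is a circle $T\subset G_x$ whose generator $\tau$ has $d\mu_\tau(x)\ne0$. Let $c=\mu_\tau(x)$ and
$$N=G\times_T\{\lambda\in\mf g^*:\lambda(\tau)=-c\}.$$
This is a symplectic quotient of $T^*G$ by $T$, with $G$-moment map $[g,\lambda]\mapsto\Ad_g^*\lambda$. The zero level in $M\times N$ is $G\times_T\mu_\tau^{-1}(c)$. So the orbit type set of type $(T)$ in the reduced space is $M^T\cap\mu_\tau^{-1}(c)$.

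The space $\TT_x(M^T)\cong(\TT_xM)^T$ is preserved by $\JJ$. It thus carries a linear generalized complex structure, so $M^T$ has even dimension at $x$. The covector $d\mu_\tau(x)$ is $T$-invariant and nonzero, so it is nonzero on $T_x(M^T)$. Hence near $x$ the orbit type set is a submanifold of odd dimension. Its component cannot be a piece, since pieces are second countable manifolds of even dimension.

Finally let $M$ be compact. We verify (a), following the idea of \cite{Nitta}. Let $X_\tau(x)=0$, let $T\subset G_x$ be the torus generated by $\tau$, and let $F$ be the component of $M^T$ through $x$. We apply theorem \ref{nf:main} to the $T$-action, at a point where $\mu_\tau|_F$ is maximal. Near that point $F=V^T\times W^T$ and $\mu_\tau|_F=\mathrm{const}+\Im\Phi_\tau$. By the maximum principle, $\mu_\tau|_F$ is constant there. So the set of maxima is open and closed, and $\mu_\tau$ is constant on $F$. The $T$-invariant covector $d\mu_\tau(x)$ vanishes on $(T_xM)^T$, hence is zero.
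\qed

\begin{remark}
In the splitting of (c) we may take $b=0$ in \eqref{quot:b}. So the twisting forms of all strata are induced by a single basic $3$-form on $M$. For compact $G$, taking for $N$ a coadjoint orbit gives reduction at nonzero levels.
\end{remark}

\subsection{Example: $S^2\times\CC^\times$}\label{quot:exple}
Let $M$ be the product of the symplectic sphere and the complex manifold $\CC^\times$, with coordinate $w$, and let $H=0$. Let $S^1$ rotate the sphere, with Hamiltonian the height function $f:S^2\to[-1,1]$. Then $\zeta=i\,df+i\,dw/w$ satisfies \eqref{dirac:moment}. So the action is Hamiltonian, with
$$\mu=f+\log|w|,\qquad\xi=-d\arg w.$$
The action is effective and $\mu$ is a proper submersion. Condition (a) fails over the poles. Since the level sets of $f$ are orbits, $w$ identifies $Q$ with the closed annulus $\{e^{-1}\le|w|\le e\}$.

The pieces are the open annulus and the individual boundary points. By invariance of domain, a manifold of dimension at least $2$ mapped continuously and injectively into $Q$ misses the boundary. So $Q$ has no partition at all into countably many even dimensional manifolds. In particular, in theorem \ref{quot:strat} the compactness of $M$ cannot be replaced by properness of $\mu$, even at a regular value.

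The identity component of the stabilizer may also act nontrivially on $W$. Take $G=K=SU(2)$ acting on $\mf k^*\otimes\CC$, with the linear Poisson structure for which $\Phi=\mathrm{id}$ is a holomorphic moment map. Then $\mu=\Im\Phi$, and $Q=\mf k^*/K$ is a half line.

\section{Appendix}\label{app}

\subsection{Elliptic systems}
For the first statement below see \cite[Theorem 6.14]{GT}, and for the second \cite[\S\S6.7--6.8]{Morrey}.

\begin{theorem}\label{app:elliptic}
Let $0<\gamma<1$.
\begin{enumerate}
\item On a closed ball, the Laplacian is an isomorphism from the space of $C^{2,\gamma}$ functions with zero boundary values onto $C^{0,\gamma}$.
\item Let $u\in C^{2,\gamma}$ solve, on an open set, a system $\mc F(x,u,Du,D^2u)=0$ with as many equations as unknowns, whose linearization at $u$ is elliptic. If $\mc F$ is smooth (resp.\ real analytic), then so is $u$.
\end{enumerate}
\end{theorem}

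\subsection{Euler-like vector fields}
We call a vector field $E$ \emph{Euler-like} along a submanifold $W$ if it vanishes on $W$, and $Ef-f$ vanishes to second order on $W$ whenever $f|_W=0$. The following is from \cite[\S2]{BLM}.

\begin{theorem}\label{app:euler}
An Euler-like vector field determines a unique germ of tubular neighbourhood embedding, inducing the identity on the normal bundle, which carries the Euler vector field to $E$. It is equivariant for any compact group preserving $W$ and $E$.
\end{theorem}

\subsection{Stratifications}
A \emph{stratified space} in the sense of \cite{SL} has a locally finite partition into locally closed manifolds which satisfies the frontier condition. In addition, each point has a neighbourhood which is homeomorphic, compatibly with the partitions, to the product of a ball in its stratum and the open cone over a compact stratified space. The main theorem of \cite{SL} contains the following.

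\begin{theorem}\label{app:SL}
The reduced space at $0$ of a Hamiltonian action of a compact group on a symplectic manifold, partitioned into the components of its orbit type sets, is a stratified space.
\end{theorem}

Part (1) of the next theorem is due to Schwarz \cite{Schwarz}. Part (2) is the canonical stratification of \cite{Mather}, which applies to subanalytic sets by \cite{Hironaka, Tamm}.

\begin{theorem}\label{app:sub}
\begin{enumerate}
\item On a representation of a compact group, every invariant smooth function is a smooth function of any finite set of generators of the invariant polynomials.
\item Let $Z\subset\RR^d$ be locally closed and subanalytic, and put $Z_d=Z$. For $k=d,\dots,0$, let $S_k$ be the set of points of $Z_k$ near which $Z_k$ is a smooth $k$-dimensional submanifold over which all $S_j$, $j>k$, satisfy Whitney's condition {\rm(b)}. Put $Z_{k-1}=Z_k\setminus S_k$. Then the components of the $S_k$ form a Whitney stratification of $Z$.
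\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AB} M.~Abouzaid and M.~Boyarchenko, Local structure of generalized complex manifolds, {\it J. Symplectic Geom.} {\bf 4}:43--62, 2006.

\bibitem{Bailey} M.~Bailey, Local classification of generalized complex structures, {\it J. Differential Geom.} {\bf 95}:1--37, 2013.

\bibitem{BG} M.~Bailey and M.~Gualtieri, Local analytic geometry of generalized complex structures, {\it Bull. London Math. Soc.} {\bf 49}, 2017; arXiv:1403.6909.

\bibitem{BL} T.~Baird and Y.~Lin, Topology of generalized complex quotients, {\it J. Geom. Phys.} {\bf 60}:1539--1557, 2010.

\bibitem{BCG} H.~Bursztyn, G.~R.~Cavalcanti and M.~Gualtieri, Reduction of Courant algebroids and generalized complex structures, {\it Adv. Math.} {\bf 211}:726--765, 2007.

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, Splitting theorems for Poisson and related structures, {\it J. Reine Angew. Math.} {\bf 754}:281--312, 2019.

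\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}, Normal forms for principal Poisson Hamiltonian spaces, arXiv:2302.02062, 2023.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Goldberg} T.~E.~Goldberg, Singular reduction of generalized complex manifolds, {\it SIGMA} {\bf 6}, 081, 17 pages, 2010.

\bibitem{Gualtieri} M.~Gualtieri, Generalized complex geometry, Oxford thesis, math.DG/0401221, 2004.

\bibitem{GS} V.~Guillemin and S.~Sternberg, A normal form for the moment map, in {\it Differential geometric methods in mathematical physics}, 161--175, Reidel, Dordrecht, 1984.

\bibitem{Hironaka} H.~Hironaka, Subanalytic sets, in {\it Number theory, algebraic geometry and commutative algebra}, 453--493, Kinokuniya, Tokyo, 1973.

\bibitem{Hu} S.~Hu, Hamiltonian symmetries and reduction in generalized geometry, math.DG/0509060, 2005.

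\bibitem{HW} Y.~Hu and X.~Wang, Generalized moment maps, reduction and complex quotients, arXiv:2508.07168, 2025.

\bibitem{LT} Y.~Lin and S.~Tolman, Symmetries in generalized K\"ahler geometry, {\it Comm. Math. Phys.} {\bf 268}:199--222, 2006.

\bibitem{Malgrange} B.~Malgrange, Sur l'int\'egrabilit\'e des structures presque-complexes, in {\it Symposia Mathematica}, Vol.~II, 289--296, Academic Press, London, 1969.

\bibitem{Marle} C.-M.~Marle, Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique, {\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 43}:227--251, 1985.

\bibitem{Mather} J.~N.~Mather, Stratifications and mappings, in {\it Dynamical systems (Salvador, 1971)}, 195--232, Academic Press, New York, 1973.

\bibitem{Morrey} C.~B.~Morrey, {\it Multiple integrals in the calculus of variations}, Springer, New York, 1966.

\bibitem{Nitta} Y.~Nitta, Convexity properties of generalized moment maps, arXiv:0901.0361, 2009.

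\bibitem{Schwarz} G.~W.~Schwarz, Smooth functions invariant under the action of a compact Lie group, {\it Topology} {\bf 14}:63--68, 1975.

\bibitem{SL} R.~Sjamaar and E.~Lerman, Stratified symplectic spaces and reduction, {\it Ann. of Math.} {\bf 134}:375--422, 1991.

\bibitem{Stienon} M.~Sti\'enon, Moser lemma in generalized complex geometry, arXiv:math/0702718, 2007.

\bibitem{SX} M.~Sti\'enon and P.~Xu, Reduction of generalized complex structures, math.DG/0509393, 2005.

\bibitem{Tamm} M.~Tamm, Subanalytic sets in the calculus of variation, {\it Acta Math.} {\bf 146}:167--199, 1981.

\bibitem{Zambon} M.~Zambon, Reduction of branes in generalized complex geometry, {\it J. Symplectic Geom.} {\bf 6}:353--378, 2008.

\end{thebibliography}
\end{document}
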